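\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\OO}{\mathcal O}
\newcommand{\HH}{\mathcal H}
\newcommand{\KK}{\mathcal K}
\newcommand{\VV}{\mathcal V}
\newcommand{\XX}{\mathcal X}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Hdg}{\operatorname{Hdg}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\wY}{\widetilde Y}
\newcommand{\hp}{\mathbf h}
\newcommand{\step}[1]{\par\medskip\noindent\emph{Step #1.}\ }
\newcommand{\pstep}[1]{\par\smallskip\noindent\emph{Proof of Step #1.}\ }
\title{Griffiths' Theorem in sharp degree, with arbitrary singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

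\begin{abstract}
Let $Y$ be an irreducible complex projective variety of dimension $2r\ge4$, with arbitrary singularities, and let $Z$ be an $r$-cycle with non-zero rational homology class. We prove that the restriction of $Z$ to a very general hypersurface section of degree $d\ge3$ has infinite order modulo algebraic equivalence, with a single exception: cubic sections of the smooth quadric fourfold. For $d=2$ and isolated singularities we determine all the exceptions.
\end{abstract}

\maketitle

\section{Introduction}

Griffiths [G] found the first homologically trivial cycles that are not algebraically trivial. He took a primitive $r$-cycle on a smooth variety $Y$ of dimension $2r$ and cut it with a very general hypersurface of suitable degree $d$. Nori [N] treated cycles of other dimensions by means of his Connectivity Theorem. Paranjape [P] and Nagel [Na] made that theorem effective, with bounds that depend on $Y$.

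Di Gennaro, Franco and Marini [DFM1, Theorem 6] extended Griffiths' Theorem to varieties with isolated singularities, for $d\gg0$. They also reached $d\ge3$, under two further hypotheses: that the singularities are ``mild'', and that the vanishing cohomology has Hodge level greater than one. In [DFM2] they adapted Nori's method to singular varieties. In the present situation their result allows a singular locus of dimension at most $r-1$, again for $d\gg0$.

In this paper we remove every hypothesis on the singularities and on the Hodge level, and we find the exact range of degrees. For $d\ge3$ the theorem holds for all $Y$, except for cubic sections of the smooth quadric fourfold, where it is false. The non-vanishing of the Abel--Jacobi class holds for all $Y$ and all $d\ge2$ (Theorem \ref{main}). For $d=2$ and isolated singularities we list the varieties for which Griffiths' Theorem fails (Theorem \ref{quad}). For $d=1$, and for $d=2$ with non-isolated singularities, we do not obtain a list. There we prove that, if the vanishing cohomology is non-zero, the theorem fails exactly when that cohomology comes from $r$-dimensional subvarieties (Theorem \ref{crit}). What remains in those cases is therefore an instance of the generalized Hodge conjecture.

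There are two main ingredients. The first is Brylinski's Radon transform [Br], which together with a weight argument replaces Lefschetz pencils and the monodromy theorem of [DF]. For smooth $Y$, normal functions were studied with perverse sheaves on the linear system in [BFNP] and [Sc1]. The second is a formula with non-negative terms for the Hodge numbers of the vanishing cohomology (Theorem \ref{formula}), which we extract from Hirzebruch's calculus of virtual genera [H].

\section{Notation and preliminaries}

Throughout, $Y\subseteq\PP^N$ is an irreducible reduced complex projective variety with
\[
\dim Y=m=2r\ge4 .
\]
Homology and Chow groups have rational coefficients. Thus ``not algebraically trivial'' means that no non-zero multiple is algebraically trivial. We write $H$ for the hyperplane class and its pull-backs, and $\wY\to Y$ for a resolution. We let $Y'$ be the image of $\wY$ under the complete system $|H|$, so that $Y'\to Y$ is a finite birational projection. We denote by $Y_j$ a general linear section of codimension $j$, and by $\wY_j$ its preimage in $\wY$. We put $C=\wY_{m-1}$, $S=\wY_{m-2}$ and $T=\wY_{m-3}$.

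Let $\Sigma=|\OO_{\PP^N}(d)|\cong\PP^s$ and let $\XX\subset Y\times\Sigma$ be the universal section. It is a projective bundle over $Y$. Let $B\subset\Sigma$ be a dense open set, shrunk whenever needed, over which the hypersurfaces are transversal to Whitney stratifications adapted to the sheaves and cycles in use. For $b\in B$ we write $X=X_b$ for the section and $U=Y\setminus X$. ``Invariant'' refers to $\pi_1(B,b)$. ``Very general'' means outside a countable union of proper analytic subsets. We set
\[
V=\coker\big(IH^{m-1}(Y)\to IH^{m-1}(X)\big),\qquad
P=\ker\big(H:IH^{m}(Y)\to IH^{m+2}(Y)\big).
\]
For isolated singularities, $V$ is the vanishing cohomology of [DFM1]. The \emph{level} of a non-zero pure Hodge structure is the largest $p-q$ with $h^{p,q}\neq0$.

\begin{remark}\label{pure}
We use mixed Hodge modules [S1]. The intersection module $\IC$ of $Y$ has weight $m$, and $H^k(Y,\IC)=IH^{m+k}(Y)$. Since $U$ is affine, any mixed Hodge module $M$ has $H^k_c(U,M)=0$ for $k<0$ and $H^k(U,M)=0$ for $k>0$. In particular $H^0_c(U,-)$ is left exact.

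If $M$ is pure of weight $w$, then $M|_X[-1]$ is pure of weight $w-1$ by transversality. We get an exact sequence of admissible variations over $B$,
\begin{equation}\label{e1}
0\to V(M)\to H^0_c(U,M)\to P(M)\to0 .
\end{equation}
Here $V(M)=\coker(H^{-1}(Y,M)\to H^{-1}(X,M))$ is pure of weight $w-1$, and $P(M)=\ker(H^0(Y,M)\to H^0(X,M))$ is constant and pure of weight $w$. For $M=\IC$ these are $V$ and $P$, because the Gysin map $H^0(X,M)\to H^2(Y,M)$ is injective.

The monodromy representation $V(M)$ is semisimple and \emph{has no non-zero invariants}. Indeed, by the global invariant cycle theorem the invariants of $H^{-1}(X,M)$ come from $\XX$. By the projective bundle formula they then come from $Y$.
\end{remark}

\begin{remark}\label{mixed}
Let $D$ be the dualizing complex of $Y$, twisted by $(-m)[-m]$. Then $H^k(Y,D)=H_{m-k}(Y)$ and $H^k(X,D)=H_{m-2-k}(X)$. We always give homology the Tate twist resulting from these identifications. The classes of an $r$-cycle $Z$ and of $Z|_X$ then have type $(r,r)$.

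By the dual of [S1, 4.5], $D$ lies in degrees $\ge0$, its cohomology module $D^0$ in degree $0$ has weights $\ge m$, and $W_mD^0=\IC$. Hence $\HH:=H^0_c(U,D)$ equals $H^0_c(U,D^0)$, and there is an exact sequence
\begin{equation}\label{e2}
0\to\VV\to\HH\to\KK\to0,
\end{equation}
where $\VV=\coker(H_{m+1}(Y)\to H_{m-1}(X))$ and $\KK=\ker(H_m(Y)\to H_{m-2}(X))$. The variation $\KK$ is constant, with weights $\ge m$.

By \eqref{e1} and left exactness, $H^0_c(U,M)$ has weights $\ge w-1$ when $M$ has weights $\ge w$. Applying this to $D^0/\IC$ and to $D^0/W_{m+1}$, we find
\[
W_{m-1}\VV=W_{m-1}\HH=V
\]
and an exact sequence
\begin{equation}\label{e3}
0\to H^0_c(U,\IC)\to W_m\HH\to V(\Gr^W_{m+1}D^0).
\end{equation}
\end{remark}

\begin{remark}\label{aj}
In the category of graded-polarizable mixed Hodge structures put $\Hdg(G)=\operatorname{Hom}(\QQ(-r),G)$ and $J(G)=\operatorname{Ext}^1(\QQ(-r),G)$. The functor $J$ is right exact, and it vanishes on structures of weights $\ge m$. Set
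\[
J(X)_0=J(\VV)=\coker\big(J(H_{m+1}(Y))\to J(H_{m-1}(X))\big).
\]
This is a quotient of $J(V)$. For isolated singularities it is the group $J^r(X)_0\otimes\QQ$ of [DFM1]. A homologically trivial $(r-1)$-cycle on $X$ has an Abel--Jacobi class in $J(H_{m-1}(X))$, compatible with proper push-forward ([J, \S9], [S2]). We write $\Psi$ for its image in $J(X)_0$.

If $cl(Z)\in\KK$, then
\begin{equation}\label{e4}
\Psi(Z|_X)=\pm\,\partial\, cl(Z),
\end{equation}
where $\partial:\Hdg(\KK)\to J(\VV)$ is the connecting map of \eqref{e2}. To see this, consider the cycle class $\QQ(-r)\to R\Gamma(Y,D)$ in the derived category. Its composite with restriction to $R\Gamma(X,D)$ is the cycle class of $Z|_X$: by functoriality this can be checked on the support of $Z$, where it is a statement about fundamental classes. Pulling back the triangle $R\Gamma_c(U,D)\to R\Gamma(Y,D)\to R\Gamma(X,D)$ to $\QQ(-r)$ now gives \eqref{e4}.

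Let $V_{\alg}\subseteq\VV$ be the sum of the images of $H_{m-1}(\Gamma)\cong H^1(\Gamma)(1-r)$, for all maps $g:\Gamma\to X$ with $\Gamma$ smooth projective of dimension $r$. It is contained in $V$ and has level at most one. Every algebraically trivial $(r-1)$-cycle is a sum of cycles $g_*\Delta$ with $\Delta\in\operatorname{Pic}^0(\Gamma)_\QQ$ (resolve the families in [F, Example 10.3.2]). So if $V_{\alg}=0$, then $\Psi$ kills all algebraically trivial cycles.
\end{remark}

\begin{remark}\label{Pzero}
\emph{We have $P=0$ if $Y'$ is a cone, or if $Y$ is covered by linear spaces of dimension $k>r$.}

The varieties $Y$ and $Y'$ have the same intersection cohomology. If $Y'$ is a cone, \eqref{e1} for $d=1$ shows that $P$ is a quotient of $IH^m_c$ of an affine cone. This group is the degree $0$ costalk of the intersection complex at the vertex, so it vanishes.

In the second case there is a $\PP^k$-bundle over a smooth projective variety, with tautological class $H$, mapping onto $Y$ with finite general fibre. By the Decomposition Theorem, $IH^*(Y)$ is a summand of its cohomology, compatibly with $H$. Since $k>r$, the projective bundle formula shows that multiplication by $H$ is injective in degree $2r$.
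\end{remark}

\begin{remark}\label{adj}
We shall need the following result of adjunction theory ([So], [BS, Chapter 7]; see also [Fk]). Let $W$ be smooth projective of dimension $n\ge3$, with $H$ very ample and $H^0(K_W+(n-2)H)=0$. Then one of the following holds.
\begin{itemize}
\item[(i)] $W$ is linear, a quadric, or a scroll over a curve.
\item[(ii)] $K_W=-(n-1)H$.
\item[(iii)] $K_W+(n-1)H$ is spanned. After Stein factorization it defines a fibration over a curve whose general fibres are quadrics, or over a surface whose general fibres are linear.
\item[(iv)] $W$ is the blow-up of a manifold $W'$ at finitely many points, and $H$ is the pull-back of an ample class $H'$ minus the exceptional divisors. The pair $(W',H')$ is $(\PP^4,\OO(2))$, $(\PP^3,\OO(3))$, $(Q^3,\OO(2))$, or a $\PP^2$-bundle over a curve with $H'$ inducing $\OO(2)$ on the fibres.
\end{itemize}
In case (ii) with $n\ge5$, the system $|H|$ embeds $W$ as a cubic, an intersection of two quadrics, or a linear section of the Grassmannian $G(2,5)$ [Fj, \S8].
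\end{remark}

\section{Abel--Jacobi classes and Hodge level}

\begin{theorem}\label{crit}
Let $d\ge1$ and let $X$ be very general. Let $Z$ be an $r$-cycle on $Y$ with $cl(Z)\ne0$ and $cl(Z|_X)=0$. Then $P\neq0$, and:
\begin{itemize}
\item[a)] $\Psi(Z|_X)\neq0$ in $J(X)_0$ if and only if $V\ne0$.
\end{itemize}
Assume $V\neq0$. Then $V_{\alg}$ is either $0$ or $V$, and:
\begin{itemize}
\item[b)] if $V_{\alg}=0$, in particular if $V$ has level greater than one, then $Z|_X$ is not algebraically trivial;
\item[c)] if $V_{\alg}=V$, there is a cycle $Z'$ with $cl(Z')=cl(Z)$ such that $Z'|_X$ is algebraically trivial.
\end{itemize}
\end{theorem}

The generalized Hodge conjecture for a resolution of $X$ predicts that $V_{\alg}=V$ whenever $V$ has level one. Part c) follows the normal function method of Poincar\'e, Lefschetz and Zucker [Z], combined with a trace argument like the one in [DFM2].

\begin{proof}[Proof of Theorem \ref{crit}]\leavevmode
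\step{1} If $V\ne0$, then $V$ is irreducible and $H^0_c(U,\IC)$ has no non-zero invariants.

\pstep{1} By the Veronese embedding, regard $Y$ as a subvariety of the projective space dual to $\Sigma$. Let $\mathcal U=(Y\times\Sigma)\setminus\XX$, with projections $\alpha$ to $Y$ and $\beta$ to $\Sigma$. Put $R=\beta_!\alpha^*\IC[s]$ and $E={}^pH^0R$. Since $\alpha$ is smooth and $\beta$ is affine, $R$ lies in perverse degrees $\ge0$. Over $B$, the sheaf $E$ is the shifted local system $H^0_c(U,\IC)$.

Up to a constant complex, $R$ is the Radon transform of $\IC$. Modulo constant complexes, the Radon transform is an equivalence of derived categories and is exact for the perverse $t$-structures ([Br], [KW, Chapter IV]). As $\IC$ is simple, $E$ has at most one non-constant simple constituent, counted with multiplicity. By Remark \ref{pure}, $V$ has no trivial constituent. So the non-constant constituent of $E$ exists, has full support, and restricts to $V$. In particular $V$ is irreducible.

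All constituents of $E$ now have full support, so $E$ is the intermediate extension of $E|_B$. The space of invariants in question is therefore
\[
H^{-s}(\Sigma,E)=H^{-s}(\Sigma,R)=H^0_c(\mathcal U,\alpha^*\IC)\cong H^{-2s}(Y,\IC)=0 .
\]
We used that $\alpha$ is a bundle of affine spaces of dimension $s$, and that $2s>m$.

\step{2} The space $W_m\KK$ is the image of $P$. If $V\neq0$, then $W_m\HH$ has no non-zero invariants.

\pstep{2} The map $W_m\HH\to W_m\KK$ is onto, and it sends $H^0_c(U,\IC)$ onto the image of $P$. By \eqref{e3}, the quotient of $W_m\KK$ by this image is a subquotient of $V(\Gr^W_{m+1}D^0)$. It is also a trivial representation, so it vanishes by Remark \ref{pure}. The second assertion follows from \eqref{e3}, Remark \ref{pure} and Step 1.

Since $0\ne cl(Z)\in W_m\KK$, we get $P\ne0$.

\step{3} Statement a) holds.

\pstep{3} If $V=0$ then $J(X)_0=0$. Suppose $V\neq0$ and $\Psi(Z|_X)=0$. By \eqref{e4}, $cl(Z)$ lifts to $\Hdg(\HH)$.

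For each of the countably many rational classes in $W_m\HH$, lying in $F^r$ is an analytic condition on the universal cover of $B$. As $b$ is very general, $\Hdg(\HH)$ is therefore stable under monodromy. It embeds in $\Gr^W_m\HH$, so it is a semisimple representation. Its equivariant map to the trivial representation $\KK$ thus has the same image as its subspace of invariants. That subspace is zero by Step 2. Hence $cl(Z)=0$, a contradiction.

\step{4} If $V\ne0$, then $V_{\alg}$ is $0$ or $V$, and b) holds.

\pstep{4} There are countably many families of maps $\Gamma\to X_b$. So for very general $b$ each such map belongs to a smooth family whose parameter space dominates $B$. Lifting loops to these parameter spaces shows that $V_{\alg}$ is stable under monodromy. The dichotomy follows from Step 1, and b) follows from a) and Remark \ref{aj}.

\step{5} Statement c) holds.

\pstep{5} After shrinking $B$, we find a finite \'etale cover $B'\to B$, a smooth projective family $\Gamma\to B'$ of relative dimension $r$, and a $B'$-morphism $g:\Gamma\to\XX\times_\Sigma B'$ such that $H^1(\Gamma_t)(1-r)\to V$ is onto. By semisimplicity, this map of variations has a section $\sigma$.

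By Step 2 and semisimplicity, $cl(Z)$ is the image of some $\zeta\in\Hdg(P)$. Pull back \eqref{e1}, for $M=\IC$, along $\zeta$. By \eqref{e4} this gives, up to sign, an admissible normal function $\nu$ with values in $J(V)$ that lifts $\Psi(Z|_{X_b})$. Then $\sigma\nu$ is an admissible normal function with values in $\operatorname{Pic}^0(\Gamma_t)_\QQ$. An admissible normal function with values in an abelian scheme is an algebraic section (see [S3]). So, after shrinking again, $\sigma\nu$ is given by a $\QQ$-divisor $\Delta$ on $\Gamma$.

Push $g_*\Delta$ forward to $\XX|_B$ and divide by the degree of $B'\to B$. We obtain a cycle $A$ whose fibres $A_b$ are algebraically trivial and satisfy $\Psi(A_b)=\Psi(Z|_{X_b})$. By the projective bundle formula, the closure of $A$ in $\XX$ is rationally equivalent to the pull-back of a cycle $Z'$ on $Y$, plus a class divisible by the hyperplane class of $\Sigma$. Hence $A_b=Z'|_{X_b}$ in the Chow group of $X_b$, for general $b$. Applying a) to $Z'-Z$ gives $cl(Z')=cl(Z)$.
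\end{proof}

It remains to control the level of $V$. For a Hodge structure $G$ put $\hp(G)=\sum_p\dim\Gr_F^pG\cdot t^p$. We use the following polynomials:
\begin{itemize}
\item $p_k$, for $0\le k\le m$, is $\hp$ of the primitive part of $IH^k(Y)$;
\item $v_j$, for $1\le j\le m$, is $\hp$ of $\coker(IH^{m-j}(Y_{j-1})\to IH^{m-j}(Y_j))$;
\item $w_a$, for $a\geq1$, is $\hp$ of the primitive middle cohomology of a smooth hypersurface of degree $d$ in $\PP^a$, with $w_1=d-1$.
\end{itemize}
All three are zero outside these ranges. Only the $w_a$ depend on $d$.

\begin{theorem}\label{formula}
Put $\delta_a=p_{m-a}+v_a+(1+t)v_{a+1}+t\,v_{a+2}$. Then
\[
\hp(V)=v_1+\sum_{a=1}^m w_a\,\delta_a .
\]
Moreover $\delta_a(0)=h^0(\wY_a,K_{\wY_a}+H)$ for $1\le a\le m-1$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{formula}]
For an irreducible projective variety $W$ put $e(W)=\sum_k(-1)^k\hp(IH^k(W))$.

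\step{1} There are $c_j\in\QQ(t)$, depending only on $d$, such that $e(X)=\sum_{j\ge1}c_j\,e(Y_j)$ for every irreducible projective variety $Y$ of any dimension.

\pstep{1} This is Hirzebruch's argument, carried out for Hodge modules (compare [MSS]). For a Hodge module $M$ on $\PP^N$, viewed as a filtered left $\mathcal D$-module, set
\[
\mu(M)=\sum_p[\Gr^F_{-p}\operatorname{DR}M]\,t^p=(-1)^N\lambda_{-t}(\Omega^1_{\PP^N})\sum_p[\Gr^F_{-p}M]\,t^p .
\]
This lies in $K_0(\PP^N)[t^{\pm1}]$. By Saito's direct image theorem, $\mu$ commutes with projective push-forward. In particular $\chi(\mu(M))=\sum_k(-1)^k\hp(H^k(\PP^N,M))$.

Let $i:F\to\PP^N$ be a general hypersurface of degree $k$, and put $x=[\OO(-1)]$. The restriction is non-characteristic. So the graded pieces of $i^*M[-1]$ are the $\OO_F\otimes\Gr^F_pM$, and there is no higher Tor ([S1, 2.25], [Sc2]). We also have $[\OO_F]=1-x^k$ and $\lambda_{-t}(\Omega^1_{\PP^N}|_F)=(1-tx^k)\lambda_{-t}(\Omega^1_F)$. Hence
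\[
\mu(i_*i^*M)=u_k\,\mu(M),\qquad u_k=\frac{1-x^k}{1-tx^k}\in K_0(\PP^N)\otimes\QQ(t).
\]
The element $u_1$ is nilpotent and $x=(1-u_1)/(1-tu_1)$. So $u_d=\sum_{j\ge1}c_ju_1^j$ with universal coefficients $c_j$. Apply this to $\IC$, whose shifted restrictions are the intersection modules of the sections, and take $\chi$.

\step{2} The formula for $\hp(V)$ holds.

\pstep{2} Write $[a]=1+t+\dots+t^a$, with $[a]=0$ for $a<0$. Step 1 for $\PP^a$ reads
\begin{equation}\label{e5}
\sum_{j\ge1}c_j[a-j]=[a-1]+(-1)^{a-1}w_a .
\end{equation}
Multiply by $z^a$, sum over $a$, and use $\sum_a[a]z^a=1/((1-z)(1-tz))$. This gives
\[
c_1=1+w_1,\qquad (-1)^{j-1}c_j=w_j+(1+t)w_{j-1}+t\,w_{j-2}\quad(j\ge2).
\]
The weak and hard Lefschetz theorems for intersection cohomology give
\begin{align*}
e(Y_j)&=\sum_k(-1)^kp_k\,[m-k-j]+(-1)^{m-j}v_j,\\
e(X)&=\sum_k(-1)^kp_k\,[m-k-1]+(-1)^{m-1}\hp(V).
\end{align*}
Substituting in Step 1 and using \eqref{e5}, we obtain $\hp(V)=\sum_kp_kw_{m-k}+\sum_j(-1)^{j-1}c_jv_j$. Collecting the terms in $w_a$ gives the formula.

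\step{3} The value of $\delta_a(0)$ is as stated.

\pstep{3} For any projective variety, $\Gr^0_FIH^k$ is $H^k(\OO)$ of a resolution. With $k=m-a$ we get
\[
\delta_a(0)=h^k(\OO_{\wY_a})+h^{k-1}(\OO_{\wY_{a+1}})-h^{k-1}(\OO_{\wY_a}).
\]
This equals $h^0(K_{\wY_a}+H)$ by the adjunction sequence, Serre duality and Kawamata--Viehweg vanishing.
\end{proof}

\begin{remark}\label{level}
Define the level of a non-zero polynomial as the difference of its largest and smallest exponents. All the polynomials above have non-negative coefficients. So if $w_a\delta_a\ne0$, then $V\neq0$ and
\[
\operatorname{level}V\ge\operatorname{level}w_a+\operatorname{level}\delta_a .
\]
Also $\delta_a(t)=t^{m-a}\delta_a(1/t)$ by Hodge symmetry. Hence $\delta_a$ has level $m-a$ whenever $H^0(K_{\wY_a}+H)\ne0$.
\end{remark}

\section{Sharp forms of Griffiths' Theorem}

\begin{theorem}\label{main}
Let $Y\subseteq\PP^N$ be any irreducible projective variety of dimension $2r\ge4$. Let $Z$ be an $r$-cycle with $cl(Z)\neq0$ in $H_{2r}(Y;\QQ)$, and let $X$ be a very general section of degree $d$.
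\begin{itemize}
\item[a)] If $d\ge2$ and $cl(Z|_X)=0$, then $\Psi(Z|_X)\ne0$ in $J(X)_0$.
\item[b)] If $d\ge3$, then $Z|_X$ is not algebraically trivial, unless $d=3$ and $Y$ is a smooth quadric fourfold.
\item[c)] The cycle $Z|_X$ is also not algebraically trivial if $d=2$ and $H^0(K_T+H)\neq0$, or if $d=1$ and $H^0(K_{\wY}+H)\ne0$.
\end{itemize}
\end{theorem}

Both a) and b) are sharp. Let $Y$ be a smooth quadric fourfold, and let $Z$ be the difference of two planes from opposite rulings. For $d=1$ we have $J(X)_0=0$. For $d=3$ the threefold $X$ is Fano, and $Z|_X$ is homologically trivial. It is then algebraically trivial, because the two equivalences agree for $1$-cycles on a smooth uniruled threefold [BlS].

There are only countably many algebraic equivalence classes of cycles on $Y$. So in b) and c) one very general $X$ works for all $Z$ at once.

\begin{proof}[Proof of Theorem \ref{main}]
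We may assume $cl(Z|_X)=0$. Then $P\ne0$ by Theorem \ref{crit}, so $Y$ is not linear. By the same theorem it suffices to show that $V\ne0$ for a), and that $V$ has level greater than one for b) and c).

\step{1} Statement a) holds, and b) holds unless $r=2$ and $d=3$.

\pstep{1} Since $Y$ is not linear, $\delta_{m-1}=(g(C)+\deg Y-1)(1+t)$ is non-zero and has level one. The polynomial $w_{m-1}$ belongs to a hypersurface of even dimension $2r-2$, so it is non-zero for $d\ge2$. By Remark \ref{level} this gives a).

The Hodge number $h^{r,r-2}$ of that hypersurface is the dimension of its Jacobian ring in degree $(r-1)d-2r$. It is positive when $(r-1)d\ge2r$, that is, for $d\ge4$, and for $d=3$ and $r\ge3$. In these cases $V$ has level at least $3$.

\step{2} For any $r\geq2$: if $H^0(K_S+H)=0$ and $P\ne0$, then $Y$ is a smooth quadric.

\pstep{2} We have $h^0(K_S+H)=p_g(S)+(g(C)-q)$, where $q=q(S)=q(\wY)$, and both terms are non-negative. So $p_g(S)=0$ and $g(C)=q$.

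Suppose $q>0$. Holomorphic $2$-forms on $\wY$ restrict injectively to $S$, so there are none. Hence the Albanese map of $\wY$ is a fibration over a smooth curve of genus $q$. The map from $C$ to this curve is surjective on integral first homology, by the Lefschetz theorem. By Hurwitz' formula it is an isomorphism. So the general fibre has degree one, and $Y$ is covered by linear spaces of dimension $m-1>r$. This contradicts Remark \ref{Pzero}.

Hence $q=0$ and $C\cong\PP^1$. All the $\wY_j$ of positive dimension have $H^1(\OO)=0$, so $h^0(\wY,H)=\deg Y+m$. Thus $Y'$ is a variety of minimal degree. By the theorem of del Pezzo and Bertini it is linear, a quadric, a rational normal scroll, or a cone over the Veronese surface. Remark \ref{Pzero} excludes all of these except the smooth quadric. Finally, if $Y'$ is a quadric then $\deg Y=2$ and $Y=Y'$.

\step{3} Statements b) and c) hold.

\pstep{3} Let $r=2$ and $d=3$. If $Y$ is not a smooth quadric, then $H^0(K_S+H)\ne0$ by Step 2, so $\delta_2$ has level $2$. Since $w_2=1+t$, the level of $V$ is $3$. This completes b).

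For $d=2$ we have $w_a=t^{(a-1)/2}$ when $a$ is odd. So $w_{m-3}\ne0$, and $\delta_{m-3}$ has level $3$ if $H^0(K_T+H)\ne0$.

For $d=1$ the adjunction sequence gives $v_1(0)=h^0(K_{\wY}+H)-h^0(K_{\wY})$. Since $H$ moves, this is positive as soon as $h^0(K_{\wY}+H)>0$. Then $V$ has level $m-1$.
\end{proof}

Under the hypothesis of [DFM1] on the singularities, the case $d=2$ can be settled completely.

\begin{theorem}\label{quad}
Assume that $Y$ has at most isolated singularities, and let $X$ be a very general quadric section. Let $Z$ be an $r$-cycle with $cl(Z)\ne0$ and $cl(Z|_X)=0$. Then $Z|_X$ is algebraically trivial if and only if one of the following holds:
\begin{itemize}
\item[1)] $r=2$, and the general hyperplane section $T$ has $H^0(K_T+H)=0$;
\item[2)] $r\ge3$, and $Y$ is a complete intersection of two quadrics or the union of a one-parameter family of quadrics of dimension $2r-1$.
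\end{itemize}
\end{theorem}

The threefolds in 1) are described by Remark \ref{adj}. Case 2) includes quadrics themselves.

\begin{proof}[Proof of Theorem \ref{quad}]
The varieties $X$ and $W=Y_1$ are smooth, and we identify them with their preimages in $\wY$. Put $n=m-1$.

\step{1} If $W$ is as in Remark \ref{adj}(iii), then $Y$ is the union of a one-parameter family of quadrics of dimension $m-1$ (base a curve), or is covered by linear spaces of dimension $m-2$ (base a surface).

\pstep{1} By Kawamata--Viehweg vanishing, $H^0(K_{\wY}+nH)\to H^0(K_W+(n-1)H)$ is onto. So the rational map $\varphi$ defined by $|K_{\wY}+nH|$ restricts to the adjunction map of $W$, whose image has dimension $k\in\{1,2\}$. As $W$ is general and $k<n$, the image of $\varphi$ also has dimension $k$.

Let $F\subset Y$ be a component of a general fibre of $\varphi$. It has dimension $m-k\ge2$. By Bertini's theorem $F\cap W$ is irreducible, and it is a component of a general fibre of $\varphi|_W$. Hence $F$ has degree $2$ if $k=1$, and degree $1$ if $k=2$.

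\step{2} If $Z|_X$ is algebraically trivial, then 1) or 2) holds.

\pstep{2} We have $P\ne0$ by Theorem \ref{crit}, and $H^0(K_T+H)=0$ by Theorem \ref{main} c). This settles $r=2$, so let $r\ge3$. A non-zero section of $K_W+(n-2)H$ would restrict to a non-zero section of $K_T+H$. Hence Remark \ref{adj} applies to $W$, and case (iv) does not occur since $n\ge5$.

In case (i) we have $H^0(K_S+H)=0$, so $Y$ is a quadric by Step 2 of the proof of Theorem \ref{main}. In case (iii) the base is not a surface, by Step 1 and Remark \ref{Pzero}, since $m-2>r$. So 2) holds by Step 1.

In case (ii) we have $H^1(\OO_{\wY})=H^1(\OO_W)=0$. So $W$, in its complete embedding, is a hyperplane section of $Y'$. Since $W$ is arithmetically Cohen--Macaulay, so is $Y'$, with the same graded Betti numbers. There are three possibilities.

If $\deg Y=3$, then $Y=Y'$ is a cubic hypersurface. Its section $Y_{m-4}$ is a smooth cubic fourfold, so $v_{m-4}$ has level $2$ and $\delta_{m-5}$ has level at least $3$. Since $w_{m-5}\ne0$, this contradicts Theorem \ref{crit} b).

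If $\deg Y=4$, then $Y'$ is a complete intersection of two quadrics. Also $Y=Y'$, for otherwise $W$ would be a smooth quartic hypersurface, contrary to (ii). So 2) holds.

If $\deg Y=5$, then $m=6$ and $Y'\subset\PP^9$ is arithmetically Gorenstein of codimension $3$ with five quadric generators. By the Buchsbaum--Eisenbud theorem it is defined by the Pfaffians of a skew $5\times5$ matrix of linear forms. If the ten entries are dependent, $Y'$ is a cone. Otherwise $Y'=G(2,5)$, which has $b_6=b_8$. In both cases $P=0$, a contradiction.

\step{3} In case 1) the threefold $X$ is uniruled, so $Z|_X$ is algebraically trivial by [BlS].

\pstep{3} Apply Remark \ref{adj} to $T=W$. In case (iii) with base a surface, $Y$ is covered by planes by Step 1, so $X$ is covered by conics.

In every other case there is a nef class $A$ on $T$ with $(K_T+H)\cdot H\cdot A<0$. If $T$ is one of the listed fibrations over a curve, take a fibre. If $T$ is linear, a quadric, or as in (ii), take $H$. For the blow-ups of $\PP^3$ and $Q^3$ in (iv), take the pull-back of $H'$.

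Both $K_X$ and $K_T+H$ are restrictions of $K_{\wY}+2H$. So on the surface $X\cap T$ we have $K_X\cdot A=2(K_T+H)\cdot H\cdot A<0$. This surface is a very general hyperplane section of $X$, so $K_X$ is not pseudo-effective. Hence $X$ is uniruled [BDPP].

\step{4} In case 2) homological and algebraic equivalence agree on $X$.

\pstep{4} There are a projective scheme $X'$ mapping onto $X$ and a morphism $X'\to\Lambda$ with the following property. Locally over $\Lambda$, the scheme $X'$ is defined in $\PP^a\times\Lambda$ by $k$ quadratic forms $q_1,\dots,q_k$, and $\dim\Lambda+k=3$. For an intersection of two quadrics take $X'=X$ and $k=3$. In the other case complete the family of quadrics over a smooth projective curve $\Lambda$, and let $X'$ be the preimage of $X$; then $k=2$.

We show that $X$ has the motive of a union of surfaces, up to twists and summands (for related results see [Vi]). In Voevodsky's category of geometric motives with rational coefficients [Vo], let $\mathcal T$ be the thick subcategory generated by all Tate twists of motives of smooth projective varieties of dimension $\le2$. Call a scheme \emph{small} if its motive with compact supports lies in $\mathcal T$. The standard properties of these motives give:
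\begin{itemize}
\item if two of a scheme, a closed subset and its complement are small, so is the third;
\item the product of a variety of dimension $\le2$ and a cellular variety is small;
\item a scheme with a small finite \'etale cover is small;
\item a Zariski locally trivial bundle of affine spaces is small if and only if its base is.
\end{itemize}
Consider a family of quadratic forms over a base of dimension $\le2$. After stratifying the base and passing to finite \'etale covers, it becomes a constant sum of squares. Complex quadrics of any rank are cellular. So the total space of the family of complements of the quadrics is small.

Let $\Lambda_0\subseteq\Lambda$ be an open set over which $X'$ is defined by the $q_i$. By the above,
\[
\Big\{(x,\ell,\lambda)\in\PP^a\times\Lambda_0\times\PP^{k-1}\ :\ \sum_i\lambda_iq_i(x,\ell)\ne0\Big\}
\]
is small. It is an $\mathbb A^{k-1}$-bundle over the complement of $X'$ in $\PP^a\times\Lambda_0$. So $X'$ is small over $\Lambda_0$. The same argument applies to the finitely many remaining fibres, and thus $X'$ is small.

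Choose a smooth projective $X''\to X'$ whose map to $X$ is surjective and generically finite. The split surjection $M(X'')\to M(X)$ factors through $M(X')$. Hence $M(X)\in\mathcal T$.

Now apply Bondarko's weight complex functor [Bo]. This is an exact functor to the homotopy category of Chow motives that is the natural inclusion on Chow motives. It shows that the Chow motive of $X$, placed in degree $0$, is a retract of a complex whose terms are sums of twisted motives of varieties of dimension $\le2$. So its identity factors through the term of degree $0$ of that complex. On varieties of dimension $\le2$ homological and algebraic equivalence agree, and correspondences respect both. Hence they agree on $X$.
\end{proof}

\begin{thebibliography}{DFM2}
\bibitem[BS]{BS} M. Beltrametti, A. Sommese, \emph{The adjunction theory of complex projective varieties}, de Gruyter, 1995.
\bibitem[BlS]{BlS} S. Bloch, V. Srinivas, Remarks on correspondences and algebraic cycles, Amer. J. Math. 105 (1983).
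\bibitem[Bo]{Bo} M. Bondarko, Differential graded motives: weight complex, weight filtrations and spectral sequences for realizations; Voevodsky versus Hanamura, J. Inst. Math. Jussieu 8 (2009).
\bibitem[BDPP]{BDPP} S. Boucksom, J.-P. Demailly, M. P\u aun, T. Peternell, The pseudo-effective cone of a compact K\"ahler manifold and varieties of negative Kodaira dimension, J. Algebraic Geom. 22 (2013).
\bibitem[BFNP]{BFNP} P. Brosnan, H. Fang, Z. Nie, G. Pearlstein, Singularities of admissible normal functions, Invent. Math. 177 (2009).
\bibitem[Br]{Br} J.-L. Brylinski, Transformations canoniques, dualit\'e projective, th\'eorie de Lefschetz, transformations de Fourier et sommes trigonom\'etriques, Ast\'erisque 140--141 (1986).
\bibitem[DF]{DF} V. Di Gennaro, D. Franco, Monodromy of a family of hypersurfaces, Ann. Sci. \'Ec. Norm. Sup\'er. 42 (2009).
\bibitem[DFM1]{DFM1} V. Di Gennaro, D. Franco, G. Marini, A Griffiths' Theorem for varieties with isolated singularities, arXiv:1007.0891.
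\bibitem[DFM2]{DFM2} V. Di Gennaro, D. Franco, G. Marini, Algebraic versus homological equivalence for singular varieties, arXiv:1404.7305.
\bibitem[Fj]{Fj} T. Fujita, \emph{Classification theories of polarized varieties}, Cambridge University Press, 1990.
\bibitem[Fk]{Fk} Y. Fukuma, On the sectional geometric genus of quasi-polarized varieties, I, Comm. Algebra 32 (2004).
\bibitem[F]{F} W. Fulton, \emph{Intersection theory}, Springer, 1984.
\bibitem[G]{G} P. Griffiths, On the periods of certain rational integrals, I, II, Ann. of Math. 90 (1969).
\bibitem[H]{H} F. Hirzebruch, \emph{Topological methods in algebraic geometry}, Springer, 1966.
\bibitem[J]{J} U. Jannsen, \emph{Mixed motives and algebraic $K$-theory}, Lecture Notes in Math. 1400, 1990.
\bibitem[KW]{KW} R. Kiehl, R. Weissauer, \emph{Weil conjectures, perverse sheaves and $l$-adic Fourier transform}, Springer, 2001.
\bibitem[MSS]{MSS} L. Maxim, M. Saito, J. Sch\"urmann, Hirzebruch--Milnor classes of complete intersections, Adv. Math. 241 (2013).
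\bibitem[Na]{Na} J. Nagel, Effective bounds for Hodge-theoretic connectivity, J. Algebraic Geom. 11 (2002).
\bibitem[N]{N} M. Nori, Algebraic cycles and Hodge theoretic connectivity, Invent. Math. 111 (1993).
\bibitem[P]{P} K. Paranjape, Cohomological and cycle-theoretic connectivity, Ann. of Math. 139 (1994).
\bibitem[S1]{S1} M. Saito, Mixed Hodge modules, Publ. RIMS 26 (1990).
\bibitem[S2]{S2} M. Saito, Hodge conjecture and mixed motives I, Proc. Sympos. Pure Math. 53 (1991).
\bibitem[S3]{S3} M. Saito, Admissible normal functions, J. Algebraic Geom. 5 (1996).
\bibitem[Sc1]{Sc1} C. Schnell, Two observations about normal functions, arXiv:0904.0235.
\bibitem[Sc2]{Sc2} C. Schnell, On Saito's vanishing theorem, Math. Res. Lett. 23 (2016).
\bibitem[So]{So} A. Sommese, On the adjunction theoretic structure of projective varieties, Lecture Notes in Math. 1194, 1986.
\bibitem[Vi]{Vi} C. Vial, Algebraic cycles and fibrations, Doc. Math. 18 (2013).
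\bibitem[Vo]{Vo} V. Voevodsky, Triangulated categories of motives over a field, Ann. of Math. Stud. 143, 2000.
\bibitem[Z]{Z} S. Zucker, Generalized intermediate Jacobians and the theorem on normal functions, Invent. Math. 33 (1976).
\end{thebibliography}

\end{document}
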